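\documentclass{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={16cm,23cm}]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rankconj}{Rank Conjecture}
\newtheorem*{boundconj}{Bounded Error Conjecture}

\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
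\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{A dichotomy for Tate-Shafarevich groups of elliptic curves over global fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We show that if the Tate-Shafarevich group of an elliptic curve over a global field of characteristic $p>0$ is infinite, then its corank is unbounded over finite extensions. Consequently, the conjecture of Birch and Swinnerton-Dyer for elliptic curves in characteristic $p$ follows as soon as it is known up to a bounded error in the rank.
\end{abstract}

\section{Introduction}

Consider an elliptic curve $E$ over a global field $K$ of characteristic $p>0$ and a prime $\ell$. Three ranks are attached to $E$: the rank $r$ of $E(K)$, the corank $r_\ell$ of the $\ell$-primary Selmer group, and the order of vanishing $\ran$ of $L(E/K,s)$ at $s=1$. They satisfy
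\begin{equation}\label{ineq_eq}
 r\leqslant r_\ell\leqslant \ran ,
\end{equation}
and $s_\ell=r_\ell-r$ is the corank of the $\ell$-primary part of the Tate-Shafarevich group $\Sha(E/K)$. Birch and Swinnerton-Dyer predict the following.

\begin{rankconj}
 The equality $r=\ran$ holds.
\end{rankconj}

By work of Artin and Tate~\cite{tate}, Milne~\cite{milne_at} and Kato and Trihan~\cite{kato_trihan}, this equality, the vanishing of $s_\ell$ for a single prime $\ell$ and the finiteness of $\Sha(E/K)$ are all equivalent, and they imply the formula for the leading term. The conjecture is known for isotrivial curves~\cite{milne_const} and when $\ran\leqslant 1$, see Ulmer~\cite{ulmer_analogies} and Qiu~\cite{qiu}. Other cases are surveyed in~\cite{ulmer_pc}. In general it amounts to the Tate conjecture for elliptic surfaces, which the recent proof of the Tate conjecture for abelian varieties over finite fields, described in~\cite{milne_report}, does not reach.

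One way to weaken the conjecture is to read it modulo $2$. Trihan and Wuthrich~\cite{tw} proved that $r_p\equiv\ran\pmod 2$ when $p>3$, and Trihan and Yasuda~\cite{ty} extended this to all $\ell$, all $p$ and all abelian varieties. The congruence for $r$ itself is open. Here we study another weakening, in which we only ask for all but a bounded number of the predicted points.

\begin{boundconj}
 There is a constant $c$ such that $r\geqslant \ran-c$ for all elliptic curves over all global fields of characteristic $p$.
\end{boundconj}

It turns out that nothing is lost in this way, because one counterexample to the Rank Conjecture would produce arbitrarily bad ones. This is our main result.

\begin{thm}\label{main_thm}
 Let $E$ be a non-isotrivial elliptic curve over a global field $K$ of characteristic $p>0$. There is a tower of finite extensions $K=K_0\subset K_1\subset K_2\subset\cdots$, with $[K_{m+1}:K_m]$ bounded, for which the following holds. Either $\Sha(E/K)$ is finite, or $\Sha(E/K_m)$ contains a subgroup isomorphic to $(\QQ/\ZZ)^{m+1}$ for every $m\geqslant 0$.
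\end{thm}

Write $s=\min_\ell s_\ell$ and let $N$ be the degree of the $L$-function, which is a polynomial when the curve is not isotrivial.

\begin{cor}\label{main_cor}
 For each prime $p$ the following statements about elliptic curves over global fields of characteristic $p$ are equivalent.
 \begin{enumerate}
  \item\label{c_bsd} The full conjecture of Birch and Swinnerton-Dyer holds for all curves.
  \item\label{c_bound} The Bounded Error Conjecture holds.
  \item\label{c_one} There is one non-isotrivial curve $E_0$ for which $s$ is bounded over all finite extensions of its field of definition.
  \item\label{c_log} Among non-isotrivial curves, $s=o(\log N)$ as $N\to\infty$.
 \end{enumerate}
\end{cor}

The proof starts from the remark that an algebraic closure of $K$ has an automorphism $\sigma$ which carries $E$ to an isogenous curve. This yields an operator $g$ on the direct limit of the Selmer groups, constructed in sections~\ref{tower_sec} and~\ref{selmer_sec}. It is a Hecke operator from which the trace has been omitted. The heart of the matter is that $g$ leaves no finite-dimensional subspace stable, apart from zero. For $\ell=p$ we read this off at one place of potentially multiplicative reduction, in sections~\ref{local_sec} and~\ref{p_sec}. For $\ell\neq p$ all local groups vanish, and section~\ref{ell_sec} uses a global argument with the supersingular places instead.

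Several ideas are borrowed. The statement about $g$ is a relative of Ihara's lemma~\cite{ihara} for covers of the $j$-line that need not be modular. Letting one exception generate many through the substitution $q\mapsto q^n$ is a step in the proof of the unbounded denominators conjecture by Calegari, Dimitrov and Tang~\cite{cdt}. Lemma~\ref{inj_lem} is due to Poonen and Voloch~\cite{pv}. Lemma~\ref{ss_lem} adapts the principle that a correspondence of curves has very few finite invariant sets, for which see Hallouin and Perret~\cite{hp} and Krishnamoorthy~\cite{krishnamoorthy}.

Our second result concerns the other inequality in~\eqref{ineq_eq}, the one to which the parity theorems apply.

\begin{thm}\label{an_thm}
 Let $E/K$ be non-isotrivial and let $\ell\neq p$. If $r_\ell\neq\ran$ for $E/K$, then $\ran-r_\ell\geqslant 2m+2$ for $E/K_m$, with the same tower as in Theorem~\ref{main_thm}. In particular, if $\ran-r_\ell$ is bounded over the finite extensions of $K$, then it is zero over all of them.
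\end{thm}

We stress that these theorems are reductions. We prove neither the Bounded Error Conjecture nor the finiteness of $\Sha(E/K)$ for any new curve. Section~\ref{limits_sec} describes what is missing.

\subsection{Notations}

The characteristic $p$ may be any prime. Except in the proof of Corollary~\ref{main_cor}, the curve $E/K$ is fixed and its invariant $j$ is transcendental over $\FF_p$. Thus $E$ is ordinary and its geometric endomorphism ring is $\ZZ$. The letter $L$ denotes a finite extension of $K$, possibly inseparable, inside an algebraic closure $\Omega$, and $G_L=\Aut(\Omega/L)$. We write $r(L)$, $r_\ell(L)$, $s_\ell(L)$ and $\ran(L)$ for the invariants of $E/L$.

Cohomology is taken in the flat topology. For an abelian group $A$ we put $V_\ell A=\QQ\otimes\varprojlim A[\ell^k]$. A surface is a connected, smooth, projective scheme of dimension $2$ over $\FF_p$. It need not be geometrically connected. The minimal regular model of $E/L$ is such a surface and is denoted by $X_L$.

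\section{The tower}\label{tower_sec}

Fix a prime $n\neq p$ and a place $\infty$ of $K$ at which $j$ has a pole. Let $\cK$ be an algebraic closure of the completion $K_\infty$, with valuation $v$. We take $\Omega$ to be the algebraic closure of $K$ in $\cK$, and we write $L_\infty$ for the completion of $L$ in $\cK$.

Let $q\in K_\infty$ be the Tate parameter of $E$. We fix an isomorphism over $\cK$ between the Tate curve with parameter $q$ and $E$. It gives a parametrisation
\begin{equation*}
 \theta\colon \cK^\times/q^{\ZZ}\longrightarrow E(\cK).
\end{equation*}
The field $\cK$ is an algebraic closure both of $\FF_p(\!(q)\!)$ and of $\FF_p(\!(q^n)\!)$. Hence the substitution $q\mapsto q^n$ extends to an automorphism $\sigma$ of $\cK$. Valuations extend uniquely to algebraic extensions of complete fields, so
\begin{equation}\label{val_eq}
 v(\sigma x)=n\cdot v(x)\qquad\text{for all }x\in\cK^\times .
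\end{equation}

The conjugate curve $E^\sigma$ is identified by $\sigma(\theta)$ with the Tate curve of parameter $q^n$. The projection $\cK^\times/q^{n\ZZ}\to\cK^\times/q^{\ZZ}$ therefore defines an isogeny
\begin{equation*}
 \psi\colon E^\sigma\longrightarrow E
\end{equation*}
of degree $n$. In particular $\sigma(j)$ lies in $\Omega$. As it is transcendental over $\FF_p$, we have $\sigma(\Omega)=\Omega$. So $E^\sigma$ and $\psi$ are defined over $\Omega$. Put $t(P)=\psi(\sigma P)$ for $P\in E(\cK)$. By construction
\begin{equation}\label{t_eq}
 t\bigl(\theta(u)\bigr)=\theta(\sigma u)\qquad\text{for all }u\in\cK^\times ,
\end{equation}
and $t$ restricts to a surjective endomorphism of the group $E(\Omega)$ with kernel of order $n$.

The field $\sigma(K)$ is finitely generated and contained in $\Omega$. So we can choose a finite extension $K_1$ of $K$ which contains $\sigma(K)$ and over which $\psi$ is defined. For any $L$ we set
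\begin{equation*}
 L^+=L\cdot\sigma(L)\cdot K_1 .
\end{equation*}
The tower is defined by $K_0=K$ and $K_{m+1}=K_m^+$.

\begin{lem}\label{tower_lem}
 The degrees $[K_{m+1}:K_m]$ are bounded, and the genus of $K_m$ grows at most exponentially with $m$.
\end{lem}
\begin{proof}
 Let $d=[K_1:K]$ and $d'=[K_1:\sigma(K)]$. For $m\geqslant 1$, the field $K_m$ is the compositum of the $\sigma^i(K_1)$ with $0\leqslant i<m$. Thus $K_{m+1}=K_m\cdot\sigma^m(K_1)$ and $\sigma^m(K)\subset K_m$, which gives $[K_{m+1}:K_m]\leqslant d$. Similarly $K_{m+1}=K_1\cdot\sigma(K_m)$ gives $[K_{m+1}:\sigma(K_m)]\leqslant d'$.

 For $m\geqslant1$, the field $K_{m+1}$ is the compositum of $K_m$ and $\sigma(K_m)$, which have the same genus $\gamma_m$. Castelnuovo's inequality, Theorem~3.11.3 in~\cite{stichtenoth}, applied over $\Fbar$, shows that $\gamma_{m+1}\leqslant(d+d')\,\gamma_m+dd'$.
\end{proof}

\section{Local computations}\label{local_sec}

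Let $U$ be the group of $u\in\cK^\times$ with $v(u-1)>0$. Each element of $U$ lies in a complete subfield, so $U$ is a $\ZZ_p$-module. Since $p$-th roots exist and are unique in $\cK$, it is even a $\QQ_p$-vector space. By~\eqref{val_eq}, the automorphism $\sigma$ is continuous and so it acts $\QQ_p$-linearly on $U$.

\begin{prop}\label{local_prop}
 If $u\in U$ and $u\neq1$, then $u,\sigma u,\sigma^2u,\dots$ are linearly independent over $\QQ_p$.
\end{prop}
\begin{proof}
 Put $e(u)=v(u-1)$. We have $e(u^a)=e(u)$ for $a\in\ZZ_p^\times$ and $e(u^p)=p\,e(u)$. With~\eqref{val_eq} this gives
 \begin{equation*}
  e\bigl((\sigma^iu)^{a}\bigr)=n^i\,p^{\ord_p(a)}\,e(u)\qquad\text{for all }a\in\QQ_p^\times .
 \end{equation*}
 Consider a finite product $\prod_i(\sigma^iu)^{a_i}$ in which some $a_i$ is non-zero. As $n$ and $p$ are distinct primes, $e$ takes distinct values on the non-trivial factors. The value of $e$ on the product is then the smallest of these values, so the product is not $1$.
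\end{proof}

\section{Selmer groups}\label{selmer_sec}

Let $\ell$ be any prime. The Selmer group $\Sel_{\ell^k}(E/L)$ is the preimage of $\Sha(E/L)$ in $H^1(L,E[\ell^k])$, and it is finite. Put
\begin{equation*}
 \cS_\ell(L)=\QQ\otimes\varprojlim_k\Sel_{\ell^k}(E/L).
\end{equation*}
This is a $\QQ_\ell$-vector space of dimension $r_\ell(L)$, and there is an exact sequence
\begin{equation}\label{kummer_eq}
 0\longrightarrow E(L)\otimes\QQ_\ell\longrightarrow\cS_\ell(L)\longrightarrow V_\ell\Sha(E/L)\longrightarrow0 .
\end{equation}
A torsor under $E$ which splits over a finite extension $L'/L$ is killed by $[L':L]$. So the restriction to $L'$ is injective on the outer terms of~\eqref{kummer_eq}, and hence on $\cS_\ell(L)$. We view all $\cS_\ell(L)$ as subspaces of their direct limit $\cS_\ell$.

Transport of structure by $\sigma$ maps $\Sel_{\ell^k}(E/L)$ to $\Sel_{\ell^k}(E^\sigma/\sigma L)$. We then restrict to $L^+$ and apply $\psi$. In the limit we obtain an injective linear map
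\begin{equation*}
 g\colon\cS_\ell\longrightarrow\cS_\ell\qquad\text{with}\qquad g\,\cS_\ell(L)\subset\cS_\ell(L^+),
\end{equation*}
which acts as $t$ on points. The next two sections prove the following statement.

\begin{thm}\label{key_thm}
 Let $\ell$ be any prime. If $W\subset\cS_\ell$ is a finite-dimensional subspace with $gW\subset W$, then $W=0$.
\end{thm}

This theorem is about subspaces, while the Tate-Shafarevich group is a quotient in~\eqref{kummer_eq}. We therefore need a splitting that is respected by $g$.

\begin{prop}\label{split_prop}
 There are subspaces $\cT_\ell(L)\subset\cS_\ell(L)$ mapping isomorphically onto $V_\ell\Sha(E/L)$, such that $\cT_\ell(L)\subset\cT_\ell(L')$ whenever $L\subset L'$, and such that $g\,\cT_\ell(L)\subset\cT_\ell(L^+)$.
\end{prop}
\begin{proof}
 For a surface $X$, put $H(X)=\QQ\otimes\varprojlim H^2(X,\mu_{\ell^k})$. The group $\Pic(X)$ is finitely generated, so the Kummer sequence gives
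 \begin{equation*}
  0\longrightarrow\Pic(X)\otimes\QQ_\ell\longrightarrow H(X)\longrightarrow V_\ell\Br(X)\longrightarrow0 .
 \end{equation*}
 Let $C$ be the normalisation of an integral curve in $X$. Its Brauer group vanishes, so $H^2(C,\mu_{\ell^k})=\Pic(C)/\ell^k$. Pulling back to $C$ and taking the degree over $\FF_p$, we get a number $h\cdot C\in\QQ_\ell$ for each $h\in H(X)$. This extends the intersection pairing, which is non-degenerate on $\Pic(X)\otimes\QQ$ because the ground field is finite. Hence
 \begin{equation*}
  T(X)=\bigl\{h\in H(X)\ \big\vert\ h\cdot C=0\text{ for all }C\bigr\}
 \end{equation*}
 maps isomorphically onto $V_\ell\Br(X)$.

 If $f\colon Y\to X$ is a surjective morphism of surfaces, then $f^*T(X)\subset T(Y)$. Indeed a curve in $Y$ either covers a curve in $X$ or is sent to a closed point, and $H^2(\,\cdot\,,\mu_{\ell^k})$ vanishes for a finite field. If $f$ is birational, then $f^*\colon T(X)\to T(Y)$ is bijective by the birational invariance of the Brauer group. So $T$ is functorial for dominant rational maps.

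 Now let $\pi\colon E_L\to\Spec(L)$ be the generic fibre of $X_L$. A class in $H^2(E_L,\mu_{\ell^k})$ has a degree in $H^2(E_\Omega,\mu_{\ell^k})=\ZZ/\ell^k$. After we subtract this multiple of the class of the origin, it becomes trivial over a finite extension of $L$. The Leray spectral sequence for $\pi$ then assigns to it an element of
 \begin{equation*}
  H^1(L,R^1\pi_*\mu_{\ell^k})=H^1\bigl(L,E[\ell^k]\bigr).
 \end{equation*}
 This is compatible with the map $\Br(E_L)\to H^1(L,E)$ given by the spectral sequence for $\mathbb{G}_m$. The latter map induces an isomorphism $\Br(X_L)\cong\Sha(E/L)$ by a theorem of Artin and Grothendieck, see \S4 of~\cite{brauer3} or Lecture~3 of~\cite{ulmer_pc}. So we obtain a map $T(X_L)\to\cS_\ell(L)$ whose composition with the projection to $V_\ell\Sha(E/L)$ is bijective. We define $\cT_\ell(L)$ to be its image.

 It remains to check the two inclusions. Consider the projection $E_{L'}\to E_L$, and the composition $E_{L^+}\to(E^\sigma)_{L^+}\to E_L$ of the dual of $\psi$ with the projection that covers $\sigma\colon L\to L^+$. On $\Pic^0$ they induce the inclusion and the map $t$ respectively. Both pull the class of the origin back to a multiple of itself, up to torsion. Both are dominant rational maps of the regular models, and they become morphisms after blowing up points in closed fibres. The inclusions now follow from the functoriality of $T$ and of the spectral sequence.
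\end{proof}

\section{The $p$-primary part}\label{p_sec}

A single place suffices to detect a class in $\cS_p(L)$. We recall the argument from~\cite{pv}.

\begin{lem}\label{inj_lem}
 The localisation map $\cS_p(L)\to\QQ\otimes\varprojlim E(L_\infty)/p^k$ is injective.
\end{lem}
\begin{proof}
 Let $L^s$ be the separable closure of $L$. Suppose that $E(L^s)$ has a point of order $p^k$. The quotient of $E$ by this point gives an \'etale isogeny whose dual is purely inseparable of degree $p^k$. So $j$ is a $p^k$-th power in $L^s$, and hence in $L$. Since $j$ is not constant, this bounds $k$. Let $p^b$ be the exponent of $E(L^s)[p^\infty]$.

 Suppose now that $\alpha\in H^1(L,E[p^k])$ becomes trivial over $L_\infty$. The corresponding torsor is a finite $L$-scheme with a point in $L_\infty$. The extension $L_\infty/L$ is separable, so the torsor has a point in $L^s$. Therefore $\alpha$ comes from $H^1\bigl(\Gal(L^s/L),E(L^s)[p^k]\bigr)$ and is killed by $p^b$. As $b$ does not depend on $k$, the lemma follows.
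\end{proof}

\begin{proof}[Proof of Theorem~\ref{key_thm} for $\ell=p$]
 For all sufficiently large $L$, the parametrisation $\theta$ is defined over $L_\infty$. It identifies the pro-$p$ group $U\cap L_\infty$ with an open subgroup of finite index in $E(L_\infty)$. The target of the map in Lemma~\ref{inj_lem} is thus $\QQ\otimes(U\cap L_\infty)$, which is a subspace of $U$. Passing to the limit over $L$, we get an injective $\QQ_p$-linear map $\cS_p\to U$. By~\eqref{t_eq}, it transforms $g$ into $\sigma$. Proposition~\ref{local_prop} shows that $h,gh,g^2h,\dots$ are linearly independent for every non-zero $h\in\cS_p$.
\end{proof}

\section{The $\ell$-primary part}\label{ell_sec}

In this section $\ell$ is a prime different from $p$. The case $\ell=n$ is allowed. Put $V=V_\ell E(\Omega)$. Then $\cS_\ell(L)$ is a subspace of the continuous cohomology group $H^1(G_L,V)$, by \S2 of~\cite{tate_k2}.

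The map $t$ induces an automorphism of $V$. We embed $G_K$ diagonally in $\Aut(\Omega)\times\Aut(V)$ and let $\cG$ be the subgroup generated by $G_K$ and the pair $g=(\sigma,t)$. Because $\psi$ is defined over $K_1$, we have
\begin{equation*}
 g^{-1}\,G_{K_1}\,g=G_{\sigma^{-1}(K_1)}\qquad\text{in }\cG .
\end{equation*}
It follows that conjugation by any $u\in\cG$ maps every sufficiently small open subgroup of $G_K$ homeomorphically onto an open subgroup of $G_K$. So $\cG$ acts on $\varinjlim H^1(G_L,V)$ by the rule $(uc)(\gamma)=u\,c(u^{-1}\gamma u)$ on cocycles. On $\cS_\ell$ the element $g$ acts as the operator of the same name in section~\ref{selmer_sec}.

\subsection{The isogeny tree}

\begin{lem}\label{tree_lem}
 For every $L$ there is an integer $a\geqslant1$ such that $j$ has an infinite orbit under the subgroup $\Gamma$ of $\cG$ generated by $G_L$ and $g^aG_Lg^{-a}$.
\end{lem}
\begin{proof}
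 Let $\Delta\subset\Omega$ be the set of invariants $j(E/Z)$, where $Z$ runs over the cyclic subgroups of $E(\Omega)$ whose order is a power of $n$. Since $\End(E_\Omega)=\ZZ$, distinct subgroups have distinct invariants, and the isogenies of degree $n$ make $\Delta$ into a tree. As $\sigma(j)\in\Delta$, the group $\cG$ acts on this tree.

 By Igusa's theorem~\cite{igusa}, the image of $G_L$ in the automorphism group of the $n$-adic Tate module contains an open subgroup of $\SL_2(\ZZ_n)$. So $G_L$ stabilises only finitely many $Z$, and the set $\Phi$ of vertices fixed by $G_L$ is finite. All elements of $\Delta$ have negative valuation $v$. By~\eqref{val_eq}, we can choose $a$ such that $\Phi$ and $\sigma^a(\Phi)$ are disjoint.

 If $\Gamma$ had a finite orbit in $\Delta$, it would stabilise the centre of the finite subtree spanned by this orbit, which is a vertex or an edge. Each of the two groups generating $\Gamma$ fixes a vertex and so cannot reverse an edge. Hence $\Gamma$ would fix a vertex, and this vertex would lie in $\Phi\cap\sigma^a(\Phi)$.
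\end{proof}

\subsection{Supersingular places}

Let $\Sigma$ be the set of places of $\Omega$ at which $E_\Omega$ has good supersingular reduction. These are the places where $j$ reduces to one of the finitely many supersingular values. So $\Sigma$ is non-empty and consists of finitely many orbits under each $G_L$.

For $w\in\Sigma$, the Hasse invariant of a smooth model of $E$ at $w$ is a non-zero element of the maximal ideal, well defined up to a unit. Let $v_w$ be the valuation at $w$, scaled so that this element has valuation $1$. An isogeny of degree $n$ extends to an \'etale isogeny of the smooth models, so $E$ and $E^\sigma$ have the same Hasse invariant at $w$ up to a unit. It follows that $\cG$ permutes $\Sigma$ and that
\begin{equation}\label{hasse_eq}
 v_{uw}(ux)=v_w(x)\qquad\text{for all }u\in\cG,\ w\in\Sigma\text{ and }x\in\Omega^\times .
\end{equation}

\begin{lem}\label{ss_lem}
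 Let $\Gamma$ be as in Lemma~\ref{tree_lem}. Let $Y$ be a finite set with an action of $\Gamma$ whose restriction to $G_L$ is continuous. Then every $\Gamma$-equivariant map $\Sigma\to Y$ is constant.
\end{lem}
\begin{proof}
 Let $\Gamma'$ be the kernel of the action on $Y$. It has finite index in $\Gamma$ and contains $G_{L'}$ for some finite extension $L'/L$. Suppose that the map has two distinct non-empty fibres $\Sigma_1$ and $\Sigma_2$. They are stable under $\Gamma'$. In particular, $\Sigma_i$ is the set of all places above a finite set $S_i$ of places of $L'$.

 For $x\in S_i$ and $w$ above $x$, the restriction of $v_w$ to $L'$ equals $\ord_x/m_x$, for a positive rational number $m_x$ independent of $w$. Put $D_i=\sum_{x\in S_i}m_x\,x$. The group of divisor classes of degree zero of $L'$ is finite. So there are positive integers $b_1$ and $b_2$ and a function $f\in L'$ with divisor $b_1D_1-b_2D_2$. This function is not constant. It satisfies $v_w(f)=b_1$ on $\Sigma_1$ and $v_w(f)=-b_2$ on $\Sigma_2$, and it is a unit at all other places of $\Omega$.

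 If $u\in\Gamma'$, then~\eqref{hasse_eq} shows that $uf/f$ is a unit at every place, so it belongs to $\Fbar^\times$. Hence the line $\Fbar f$ has only finitely many translates $\Fbar f_1,\dots,\Fbar f_e$ under $\Gamma$, where we take $f_1=f$. Let $L''$ be a finite extension of $L'$ containing all $f_i$. Both $G_L$ and $g^aG_Lg^{-a}$ are commensurable with $G_{L''}$, so $\Gamma$ is generated by $G_{L''}$ and finitely many other elements. Each of these elements sends each $f_i$ to some $\zeta f_{i'}$ with $\zeta\in\Fbar^\times$. Let $\mu$ be the finite group generated by the constants $\zeta$ which occur. Then the finite set $\mu f_1\cup\dots\cup\mu f_e$ is stable under $\Gamma$.

 So the orbit of $f$ under $\Gamma$ is finite. Since $j$ is algebraic over $\FF_p(f)$, its orbit is finite, too. This contradicts Lemma~\ref{tree_lem}.
\end{proof}

\subsection{Local fixed points}

\begin{proof}[Proof of Theorem~\ref{key_thm} for $\ell\neq p$]
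 As $g$ is injective, we have $gW=W$. Choose $L$ with $W\subset\cS_\ell(L)$ and let $\Gamma$ be as in Lemma~\ref{tree_lem}. The group $G_L$ acts trivially on $W$, hence so does $g^aG_Lg^{-a}$, and hence so does $\Gamma$. Let $h\in W$ and let $c\colon G_L\to V$ be a continuous cocycle representing it. The formula $\gamma*x=\gamma x+c(\gamma)$ defines a continuous affine action of $G_L$ on $V$. We have to show that it has a fixed point.

 We begin with the local fixed points. Let $w\in\Sigma$ and let $D_w\subset G_L$ be its decomposition group. Over a local field of characteristic $p$, the group of points of $E$ has a pro-$p$ subgroup of finite index. This has two consequences. The Selmer class $h$ restricts to zero in $H^1(D_w,V)$, and no open subgroup of $D_w$ fixes a non-zero vector of $V$. So $D_w$ has a fixed point $z(w)$ for the affine action, and this is the only fixed point of any open subgroup of $D_w$.

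 Next we extend the affine action to $\Gamma$. Let $u\in\Gamma$. Since $uh=h$, there is a vector $y_u\in V$ with
 \begin{equation*}
  u\,c(u^{-1}\gamma u)=c(\gamma)+\gamma y_u-y_u
 \end{equation*}
 for all $\gamma$ in some open subgroup of $G_L$. Put $u*x=ux+y_u$. The last equation then says that
 \begin{equation}\label{affine_eq}
  u*\bigl((u^{-1}\gamma u)*x\bigr)=\gamma*(u*x)
 \end{equation}
 for all such $\gamma$ and all $x\in V$. Open subgroups of $G_L$ have no non-zero invariants in $V$, so there is only one affine map with linear part $u$ which satisfies~\eqref{affine_eq} on an open subgroup. By this uniqueness, $*$ is an action of $\Gamma$ which extends the given action of $G_L$. Applying~\eqref{affine_eq} to $x=z(w)$ and to $\gamma$ in a small open subgroup of $D_{uw}$, we find that
 \begin{equation*}
  z(uw)=u*z(w)\qquad\text{for all }u\in\Gamma\text{ and }w\in\Sigma .
 \end{equation*}

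 In particular $z(\Sigma)$ is a finite union of orbits of the compact group $G_L$, so it is bounded. Let $M$ be the $\ZZ_\ell$-module spanned by all differences $z(w)-z(w')$. It is finitely generated and stable under the linear action of $\Gamma$. Let $Y$ be the image of $z(\Sigma)$ in $V/\ell M$. It lies in one coset of $M/\ell M$, so it is finite. The affine action of $\Gamma$ descends to $Y$ and is continuous on $G_L$. By Lemma~\ref{ss_lem}, the set $Y$ has one element. This means that $M=\ell M$, and so $M=0$. Thus $z$ is constant, and its value is a fixed point of $G_L$. Therefore $h=0$.
\end{proof}

\section{The proof of the dichotomy}\label{proof_sec}

The results of the last three sections combine to the following statement about one step in the tower.

\begin{prop}\label{step_prop}
 Let $\ell$ be any prime. If $s_\ell(L)>0$, then $s_\ell(L^+)>s_\ell(L)$.
\end{prop}
\begin{proof}
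 By Proposition~\ref{split_prop}, the space $\cT_\ell(L^+)$ contains both $\cT_\ell(L)$ and $g\,\cT_\ell(L)$. If its dimension were $s_\ell(L)$, then $\cT_\ell(L)$ would be stable under $g$. By Theorem~\ref{key_thm}, it would be zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
 We use the tower of section~\ref{tower_sec}, which does not depend on $\ell$. Its steps have bounded degree by Lemma~\ref{tower_lem}. If $\Sha(E/K)$ is infinite, then $s_\ell(K)\geqslant1$ for every prime $\ell$ by~\cite{kato_trihan}. Proposition~\ref{step_prop} gives $s_\ell(K_m)\geqslant m+1$ for all $\ell$ and $m$. So $\Sha(E/K_m)$ contains $\bigoplus_\ell(\QQ_\ell/\ZZ_\ell)^{m+1}$, which is $(\QQ/\ZZ)^{m+1}$.
\end{proof}

The tower can be taken to be separable. Indeed, the base change of $E$ to a purely inseparable extension of $L$ is isomorphic, by a power of Frobenius on the ground field, to a curve over $L$ isogenous to $E$. So none of the ranks changes if we replace $K_m$ by the separable closure of $K$ in it.

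\begin{proof}[Proof of Corollary~\ref{main_cor}]
 Clearly~(\ref{c_bsd}) implies~(\ref{c_bound}). By~\eqref{ineq_eq}, statement~(\ref{c_bound}) implies both~(\ref{c_one}) and~(\ref{c_log}). So we assume that~(\ref{c_bsd}) fails and show that~(\ref{c_one}) and~(\ref{c_log}) fail.

 By~\cite{kato_trihan} there is a curve $E/K$ with $s>0$. This property persists over finite extensions, so $E$ is not isotrivial by~\cite{milne_const}, and we are free to enlarge $K$.

 Let $E_0$ be any non-isotrivial curve. We may identify an algebraic closure of its field of definition with $\Omega$ in such a way that $j(E_0)=j$. After enlarging $K$, the curve $E$ is then a base change of $E_0$. Theorem~\ref{main_thm} shows that $s$ is unbounded for $E_0$. So~(\ref{c_one}) fails.

 For~(\ref{c_log}), we enlarge $K$ so that $E$ is semistable. The degree of the $L$-function of $E/K_m$ is $N_m=4\gamma_m-4+\deg(\mathfrak{n}_m)$, where $\gamma_m$ is the genus of $K_m$ and $\mathfrak{n}_m$ is the conductor. Semistability gives $\deg(\mathfrak{n}_m)\leqslant[K_m:K]\deg(\mathfrak{n}_0)$. By Lemma~\ref{tower_lem}, there is a constant $B>1$ with $N_m\leqslant B^{m+1}$. So for $E/K_m$ we have
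 \begin{equation*}
  s\geqslant m+1\geqslant\frac{\log N_m}{\log B}.
 \end{equation*}
 Moreover $N_m\geqslant\ran(K_m)\geqslant m+1$ tends to infinity. So~(\ref{c_log}) fails.
\end{proof}

\section{On the analytic rank}\label{an_sec}

We now turn to the gap between $r_\ell$ and $\ran$ for $\ell\neq p$. It measures the failure of Frobenius to be semisimple at the eigenvalue $1$.

\begin{proof}[Proof of Theorem~\ref{an_thm}]
 For a surface $X$, write $\bar X=X\otimes_{\FF_p}\Fbar$ and let $F$ be the Frobenius of $\FF_p$ acting on $H^2(\bar X,\QQ_\ell(1))$. Let $R(X)$ be the generalised eigenspace of $F$ for the eigenvalue $1$. Its dimension is the order of the pole of the zeta function of $X$ at $1$. It contains $\Pic(X)\otimes\QQ_\ell$ as a subspace on which the cup product is non-degenerate. Let $D(X)$ be the orthogonal complement of this subspace in $R(X)$.

 A blow-up does not change $D(X)$. By the projection formula, a dominant rational map of surfaces induces an injection on $D$, which commutes with $F$. By the theory of weights, $F$ does not have the eigenvalue $1$ on $H^1(\bar X,\QQ_\ell(1))$. So the Hochschild-Serre spectral sequence identifies the space $T(X)$ from the proof of Proposition~\ref{split_prop} with the kernel of $F-1$ on $D(X)$.

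 The Shioda-Tate formula and the factorisation of the zeta function of $X_L$ give
 \begin{equation*}
  \dim R(X_L)-\rank\Pic(X_L)=\ran(L)-r(L),
 \end{equation*}
 see~\cite{tate} or Lecture~3 of~\cite{ulmer_pc}. So $D(X_L)$ has dimension $\ran(L)-r(L)$, and the kernel of $F-1$ on it has dimension $s_\ell(L)$. Therefore
 \begin{equation*}
  J(L)=(F-1)\,D(X_L)\qquad\text{has dimension}\qquad\ran(L)-r_\ell(L).
 \end{equation*}

 The two rational maps from $X_{L^+}$ to $X_L$ in the proof of Proposition~\ref{split_prop} induce two injections $J(L)\to J(L^+)$ commuting with $F$. We regard the first as an inclusion and call the second $g$. Suppose that $J(L)$ is non-zero and has the same dimension as $J(L^+)$. Then it is stable under $g$, and so is the kernel of $F-1$ on it. This kernel is non-zero, because $F-1$ is nilpotent. Under the isomorphism $T(X_L)\cong\cT_\ell(L)$, it becomes a subspace of $\cS_\ell$ which contradicts Theorem~\ref{key_thm}.

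 So $\ran-r_\ell$ increases strictly at each step of the tower, once it is positive. It is always even by the $\ell$-parity theorem~\cite{ty}. Hence it is at least $2m+2$ over $K_m$.
\end{proof}

\section{Limits of the method}\label{limits_sec}

To deduce the conjecture of Birch and Swinnerton-Dyer from Corollary~\ref{main_cor}, one needs an upper bound for the corank of the Tate-Shafarevich group that grows more slowly than $\log N$. The general upper bounds that we know of are bounds for the whole Selmer group or for the analytic rank. No bound of this kind can suffice, since Ulmer~\cite{ulmer_rank} has found curves whose Mordell-Weil rank is of the order of $N/\log N$. The missing estimate has to distinguish points from other Selmer classes. Our operator does not do so: Theorem~\ref{key_thm} applies equally to $E(\Omega)\otimes\QQ_\ell$, where it shows that $P,\,tP,\,t^2P,\dots$ are independent for every point $P$ of infinite order.

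It is also essential that the field is allowed to vary. We have nothing to say about a bound which holds only for curves over one fixed field $K$.

Finally, the automorphism $\sigma$ exists because the curve with function field $K$ dominates the $j$-line. For an abelian variety of higher dimension, the Hecke translates of the corresponding curve in the moduli space are in general different curves, and the construction breaks down at its first step.

\end{document}
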